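\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bmid}{\bm{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof for Non-binary and Permutation Codes\\
Correcting a Burst of at Most $t$ Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bursts of deletions are a common form of error in DNA data storage. Wang, Tang, Sima, Gabrys and Farnoud proved that, for constant $t$ and even $q$, a burst of at most $t$ deletions in a $q$-ary sequence of length $n$ can be corrected with $\log n+O(\log q\log\log n)$ redundant bits. We give a self-contained proof of about one page. We first locate the burst from the number of local maxima and the sum of their positions, using one inequality in place of the usual case analysis. We then correct it with a greedy coloring. The proof works for every $q$ and gives redundancy $\log n+4\log\log n+O(t\log q)$. Finally, we show that changing two counts in the proof yields the theorem of the same authors on permutation codes.
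\end{abstract}

\section{Introduction}

A deletion shifts every symbol that follows it, which makes deletion-correcting codes hard to design~\cite{Lev66}. In applications such as DNA-based storage~\cite{Lee19}, the alphabet is not binary and lost symbols are often adjacent. This leads to the problem of correcting one burst of at most $t$ deletions in a $q$-ary sequence. Since a single deletion is such a burst, about $\log n$ redundant bits are necessary.

For binary sequences, Levenshtein~\cite{Lev67} solved the case $t=2$, and Lenz and Polyanskii~\cite{LP20} reached redundancy $\log n+O(\log\log n)$ for every constant $t$. Wang et al.~\cite[Theorem~10]{WTSGF22} and, independently, Song and Cai~\cite{SC22} obtained $\log n+O(\log q\log\log n)$ for every even $q$. The second term was later reduced in~\cite{SCQ24,SLZG24,YSG25}, and Ye and Ge~\cite{YG26} recently made it a constant depending on $q$ and $t$, as a corollary of their work on substring edits. For permutations, redundancy $\log n+O(\log\log n)$ was obtained in~\cite[Theorem~11]{WTSGF22} and in~\cite{SZG22}. Table~\ref{tab:codes} collects several of these bounds.

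The main difficulty is to locate the burst approximately with one checksum that serves all burst lengths. Wang et al.\ quote this step from~\cite{LP20}, where occurrences of $0^t1^t$ act as markers. Song, Cai and Quek~\cite{SCQ24} prove a $q$-ary version by treating four cases, according to how many markers the burst creates or destroys. Ye, Sun and Ge~\cite{YSG25} have a simpler argument based on locally balanced differential sequences, but it does not cover $t\ge 2q$.

Our goal is a proof of the theorem of Wang et al.\ that is short, covers all parameters, and quotes no earlier result. Our contributions are as follows:
\begin{enumerate}
\item We locate the burst without a case analysis, for all $q$ and $t$. Our markers are local maxima, and the only properties used are that they are determined locally and lie more than $t$ apart.
\item We deduce that there are $q$-ary codes with redundancy $\log n+4\log\log n+2t\log q+O(t)$, where the implied constant is absolute. This contains~\cite[Theorem~10]{WTSGF22}. The proof needs neither a binary matrix representation nor syndrome compression.
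\item We obtain~\cite[Theorem~11]{WTSGF22} from the same proof. The balanced sequences, overlapping ranking sequences and edit-correcting codes used there are not needed.
\end{enumerate}
For fixed $q$ and $t$, the redundancy in~\cite{YG26} is smaller than ours; the gain here is in the proof.

Several ingredients are borrowed. The plan of locating and then correcting, with a density constraint on markers, follows~\cite{LP20}, and we record the same two statistics of the markers as~\cite{SCQ24}. Comparing two candidate burst positions through an identity like~\eqref{eq:drift} is the approach of~\cite{YSG25}, which builds on~\cite{GYM18}. Sums over even and odd blocks appear in~\cite{WTSGF22,SCQ24}. Greedy constructions of deletion codes go back to~\cite{Lev66}, and colorings serve as syndromes in~\cite{LGF25,YG26}. Local maxima have been used as cut points in file synchronization~\cite{BBG10}. What we add is the proof of Lemma~\ref{lem:locate}, and the observation that markers defined by order treat $q$-ary sequences and permutations alike.

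\begin{table}[h]
\centering
\caption{Codes correcting a burst of at most $t$ deletions ($t$ is constant in the earlier works)}
\label{tab:codes}
\begin{tabular}{|l|l|l|}
\hline
 & Setting & Redundancy \\ \hline
\cite{LP20} & $q=2$ & $\log n+O(\log\log n)$ \\ \hline
\cite{WTSGF22,SC22} & $q$ even & $\log n+O(\log q\log\log n)$ \\ \hline
\cite{SCQ24} & $q$ fixed & $\log n+(8+o(1))\log\log n$ \\ \hline
\cite{YSG25} & $t<q$, or $q$ even and $t<2q$ & $\log n+(t-1)\log\log n+O_{q,t}(1)$ \\ \hline
\cite{YG26} & $q$ fixed & $\log n+O_{q,t}(1)$ \\ \hline
\textbf{Theorem~\ref{thm:qary}} & all $q$ and $t$ & $\log n+4\log\log n+2t\log q+O(t)$ \\ \hline
\cite{WTSGF22,SZG22} & permutations & $\log n+O(\log\log n)$ \\ \hline
\textbf{Theorem~\ref{thm:perm}} & permutations, all $t$ & $\log n+4\log\log n+2\log t!+O(t)$ \\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:qary} proves the theorem for $q$-ary codes, and Section~\ref{sec:perm} adapts the proof to permutations. Section~\ref{sec:conclusion} lists some remaining questions.

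\section{Notation and Preliminaries}\label{sec:notation}

Throughout, $q\ge2$ and $n>t\ge1$ are integers, and $\log$ has base $2$. We write $\Sigma_q=\{0,\dots,q-1\}$, $[i,j]=\{i,\dots,j\}$, and $\Z_K$ for the integers modulo $K$. A sequence $\bu=u_1\cdots u_n$ has length $|\bu|=n$, and $\bu_B$ is its substring on an interval $B$.

Two distinct sequences of equal length are \emph{confusable} if they become equal after at most $t$ consecutive symbols are deleted from each. A \emph{$t$-burst-error-correcting code} is a set with no confusable pair. The redundancy of a code $\mathcal C$ is $\log(q^n/|\mathcal C|)$ if $\mathcal C\subseteq\Sigma_q^n$, and $\log(n!/|\mathcal C|)$ if $\mathcal C$ is a subset of the set $\mathcal S_n$ of permutations of $[1,n]$.

If $\bu$ and $\bv$ are confusable, the two bursts have the same length $b\in[1,t]$. Naming the sequences so that the burst in $\bu$ starts no later than the one in $\bv$, we have
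\begin{equation}\label{eq:pair}
\bu=\bx\,\bw\,\bmid\,\bz,\qquad \bv=\bx\,\bmid\,\bw'\,\bz,\qquad |\bw|=|\bw'|=b,
\end{equation}
where $\bx$, $\bmid$ and $\bz$ may be empty.

The \emph{window} of a position $k$ is $[k-t,k+t]$. We call $k$ a \emph{peak} of an integer sequence $\bu$ if its window lies in $[1,|\bu|]$ and $u_k$ is strictly larger than every other symbol in the window. Two peaks are more than $t$ apart, since otherwise each of the two symbols would exceed the other. Let $N(\bu)$ be the number of peaks of $\bu$, and let $S(\bu)$ be the sum of their positions.

\begin{example}
For $t=2$, the peaks of $\bu=(0,1,3,0,2,1,4,2,0,3)$ are $3$ and $7$. Thus $N(\bu)=2$ and $S(\bu)=10$.
\end{example}

\section{Non-binary $t$-burst-error-correcting codes}\label{sec:qary}

We separate the pairs in~\eqref{eq:pair} according to the length of $\bmid$. Section~\ref{sec:locate} uses $N$ and $S$ for the pairs in which $\bmid$ is long. Section~\ref{sec:bounded} uses a coloring for those in which it is short. Section~\ref{sec:overall} combines the two.

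\subsection{Locating the burst with peaks}\label{sec:locate}

Passing from $\bv$ to $\bu$ moves each of the $\mu$ peaks of $\bmid$ by $b$, which adds $b\mu$ to $S$. It may also remove peaks at one end of $\bmid$ and create them at the other, which changes $S$ by roughly a multiple of $|\bmid|$. Peaks are too sparse for these two effects to cancel.

\begin{lemma}\label{lem:locate}
Let $\bu$ and $\bv$ be integer sequences of length $n$ as in~\eqref{eq:pair}. If $N(\bu)\equiv N(\bv)\pmod 7$ and $S(\bu)\equiv S(\bv)\pmod{5n}$, then $N(\bmid)\le 24t$.
\end{lemma}

\begin{proof}
Put $i=|\bx|$, $\ell=|\bmid|$, $j=i+\ell$ and $\mu=N(\bmid)$, and suppose that $\mu>24t$. Then also $\ell>24t$.

The peaks whose windows lie inside $\bx$ or inside $\bz$ are the same in $\bu$ and $\bv$. Each sequence has $\mu$ peaks whose windows lie inside $\bmid$, and those of $\bu$ are $b$ positions to the right of those of $\bv$. Every remaining peak lies in one of the disjoint intervals
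\[
I=[i-t+1,\,i+2t],\qquad J=[j-t+1,\,j+2t].
\]
These intervals have length $3t$, so each holds at most three peaks of each sequence. Let $\alpha$ be the number of remaining peaks of $\bu$ in $I$ minus the corresponding number for $\bv$, and define $\beta$ in the same way for $J$. Then $|\alpha|,|\beta|\le3$ and $N(\bu)-N(\bv)=\alpha+\beta$, so the first congruence gives $\beta=-\alpha$.

There are at most $12$ remaining peaks in all. Rounding those in $I$ to $i$ and those in $J$ to $j$ moves each by at most $2t$. Hence
\begin{equation}\label{eq:drift}
S(\bu)-S(\bv)=b\mu+\alpha i+\beta j+E=b\mu-\alpha\ell+E,\qquad |E|\le24t.
\end{equation}
As $k$ runs over the peaks of $\bmid$, the intervals $[k,k+t]$ are disjoint subsets of $[1,\ell]$. Therefore $(t+1)\mu\le\ell$, and since $1\le b\le t$,
\begin{equation}\label{eq:key}
\mu\le b\mu\le\ell-\mu .
\end{equation}
So $b\mu$ is at distance at least $\mu$ from every multiple of $\ell$. By~\eqref{eq:drift},
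\[
0<\mu-24t\le|S(\bu)-S(\bv)|\le \ell+3\ell+24t<5n,
\]
which contradicts the second congruence.
\end{proof}

To turn few peaks into short length, we discard sequences with long peak-free substrings. Let
\[
r=\lceil 3\cdot4^t\ln(2n)\rceil,\qquad \delta=(2t+1)r.
\]
A sequence is \emph{dense} if each of its substrings of length $\delta$, viewed as a sequence in its own right, has a peak.

\begin{lemma}\label{lem:dense}
At least half of the sequences in $\Sigma_q^n$ are dense.
\end{lemma}

\begin{proof}
Choose a sequence uniformly at random. A piece of length $2t+1$ has a peak if its central symbol is at least $q/2$ and its other symbols are less than $q/2$. This has probability at least $p=\frac13\cdot4^{-t}$. A substring of length $\delta$ consists of $r$ independent pieces, so it has no peak with probability at most $(1-p)^r\le e^{-pr}\le 1/(2n)$. There are at most $n$ such substrings, and the union bound completes the proof.
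\end{proof}

\subsection{$P$-bounded code from a greedy coloring}\label{sec:bounded}

We next separate the pairs for which $\bw\bmid$ has length at most a given integer $P$.

\begin{lemma}\label{lem:local}
Let $P\ge1$ and $K=4tP^2q^t$. There is a map $H:\Sigma_q^n\to\Z_K^2$ such that $H(\bu)\ne H(\bv)$ for all distinct $\bu,\bv$ as in~\eqref{eq:pair} with $|\bw\bmid|\le P$.
\end{lemma}

\begin{proof}
Form a graph on the nonempty $q$-ary sequences of length at most $2P$ by joining confusable pairs. A neighbor of $\bs$ is specified by a burst length, a place to delete, a place to insert, and the inserted symbols. There are at most $t\cdot2P\cdot2P\cdot q^t=K$ choices, and some of them return $\bs$ itself. All degrees are therefore less than $K$, and coloring the vertices greedily gives a proper coloring $\chi$ with values in $\Z_K$.

For $0\le k<n/P$, let $B_k=[kP+1,(k+2)P]\cap[1,n]$, and define
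\[
H(\bu)=\Bigl(\,\sum_{k\text{ even}}\chi(\bu_{B_k}),\ \sum_{k\text{ odd}}\chi(\bu_{B_k})\Bigr).
\]
If $|\bw\bmid|\le P$, the positions of $\bw\bmid$ lie in the block $B_k$ with $k=\lfloor|\bx|/P\rfloor$. Then $\bu_{B_k}$ and $\bv_{B_k}$ are distinct and again have the form~\eqref{eq:pair}, so their colors differ. The other blocks of the same parity are disjoint from $B_k$, and $\bu$ and $\bv$ agree on them. Hence the sums of that parity differ.
\end{proof}

\subsection{Overall construction}\label{sec:overall}

From now on, $K$ and $H$ are those of Lemma~\ref{lem:local} with $P=26t\delta$.

\begin{theorem}\label{thm:qary}
For all $c_0\in\Z_7$, $c_1\in\Z_{5n}$ and $h\in\Z_K^2$, the set
\[
\mathcal C=\bigl\{\bu\in\Sigma_q^n:\ \bu\text{ is dense},\ \ N(\bu)\equiv c_0 \!\!\pmod 7,\ \ S(\bu)\equiv c_1 \!\!\pmod{5n},\ \ H(\bu)=h\bigr\}
\]
is a $t$-burst-error-correcting code. For some $c_0,c_1,h$, its redundancy is at most
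\[
\log n+4\log\log n+2t\log q+O(t),
\]
with an absolute implied constant. In particular, for constant $t$ it is at most $\log n+O(\log q\log\log n)$.
\end{theorem}

\begin{proof}
Suppose that $\bu,\bv\in\mathcal C$ are confusable, and write them as in~\eqref{eq:pair}. By Lemma~\ref{lem:locate}, $\bmid$ has at most $24t$ peaks. Since $\bu$ is dense, $\bmid$ has at least $\lfloor|\bmid|/\delta\rfloor$ peaks. Thus $|\bmid|<25t\delta$ and $|\bw\bmid|\le P$. Lemma~\ref{lem:local} now gives $H(\bu)\ne H(\bv)$, a contradiction.

The $35nK^2$ choices of $(c_0,c_1,h)$ partition the dense sequences. By Lemma~\ref{lem:dense}, one of them gives $|\mathcal C|\ge q^n/(70nK^2)$. The bound follows from $K=4tP^2q^t$ and $P=O(t^24^t\log n)$.
\end{proof}

\textit{Remark:} Any proper coloring can serve as $\chi$. If computation matters, one can use the following form of syndrome compression~\cite{SGB20}. Read $\bs$ as an integer in base $q$, let $\rho$ be the least prime that divides none of the differences between $\bs$ and its neighbors, and color $\bs$ by $(\rho,\bs\bmod\rho)$. This coloring is proper. The differences have fewer than $2PK\log q$ prime factors in total, so the number of colors and the time to compute one are both $(PK)^{O(1)}$. The redundancy becomes $\log n+O(\log\log n+t\log q)$. For fixed $q$ and $t$, one then decodes in polynomial time by testing the at most $nq^t$ ways to reinsert the burst.

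\section{Permutation codes correcting a burst of at most $t$ deletions}\label{sec:perm}

Lemma~\ref{lem:locate} makes no assumption on the alphabet, so it applies to permutations as it stands. Only the probability in Lemma~\ref{lem:dense} and the degree in Lemma~\ref{lem:local} have to be recomputed.

\begin{theorem}\label{thm:perm}
There is a $t$-burst-error-correcting code in $\mathcal S_n$ with redundancy at most
\[
\log n+4\log\log n+2\log t!+O(t),
\]
with an absolute implied constant. In particular, for constant $t$ it is at most $\log n+O(\log\log n)$.
\end{theorem}

\begin{proof}
In a uniformly random permutation, the relative orders of disjoint pieces are independent and uniform. A piece of length $2t+1$ therefore has a peak with probability $1/(2t+1)\ge\frac13\cdot4^{-t}$. As in Lemma~\ref{lem:dense}, at least half of $\mathcal S_n$ is dense.

In the proof of Lemma~\ref{lem:local}, use the alphabet $[1,n]$, and join two confusable sequences only if one is a rearrangement of the other. The inserted symbols must then be the deleted ones in some order, so we may take $K=4tP^2\,t!$. Two permutations that agree outside $B_k$ have the same symbols inside $B_k$. Hence the two substrings compared in that proof are still adjacent, and the lemma holds on $\mathcal S_n$ with this $K$.

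The proof of Theorem~\ref{thm:qary}, with $\mathcal S_n$ in place of $\Sigma_q^n$, now gives a code of size at least $n!/(70nK^2)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the $q$-ary and permutation theorems of~\cite{WTSGF22} for general $t$ from inequality~\eqref{eq:key}, a union bound and a greedy coloring. Two questions are not addressed by this argument:
\begin{itemize}
\item \textit{\textbf{Encoding}}: As in~\cite{WTSGF22}, a large code is selected by averaging. We have not given an efficient encoder.
\item \textit{\textbf{The $\log\log n$ term}}: This term comes from peak-free substrings of logarithmic length. It can be removed for fixed $q$ and $t$~\cite{YG26}, and it would be interesting to do so with a proof as short as the one above.
\end{itemize}

\end{document}
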